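\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title[Denominators of character degrees]{Denominators of character degrees of Sylow 2-subgroups of classical groups in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a Sylow 2-subgroup of a Chevalley group of type $B_n$, $C_n$ or $D_n$ over the field with $q=2^f$ elements. Le, Magaard and Paolini asked how large $b$ can be in a character degree $q^a/2^b$ of $U$. We show that the largest $b$ which occurs for infinitely many $q$ is $n^{2-o(1)}$. For $n\geq 174$ we also construct degrees of the form $q^{a}2^{[(f-1)/2]}$, so that no bound on $b$ independent of $q$ is valid for all degrees.
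\end{abstract}

\section{Introduction}

In what follows $q=2^f$ is a power of 2, $n\geq 2$, and $U_n(q)$ is a Sylow 2-subgroup of $Sp_{2n}(q)$ or of $\Omega^+_{2n}(q)$. The two cases are treated together. The first one covers type $B_n$ as well, since $SO_{2n+1}(q)\cong Sp_{2n}(q)$. By a degree of a finite group we mean the degree of one of its irreducible complex characters. We write $[x]$ for the integer part of $x$.

In \cite{I2}, Isaacs proves that the degrees of a unitriangular group over a finite field are powers of the order of the field. The same is true for the maximal unipotent subgroups of symplectic and orthogonal groups in odd characteristic, and it fails in characteristic 2 (see Sangroniz \cite{Sa}). In \cite{GMP}, Gow, Marjoram and Previtali construct degrees $q^a/2^b$ in the symplectic case with $b$ as large as $[n/2]$. Le and Magaard \cite{LM} and Le, Magaard and Paolini \cite{LMP} find a degree $q^a/p$ at every bad prime $p$. The problem of determining the degrees $q^a/p^b$ which occur, and in particular the maximal value of $b$, is posed in \cite{LMP}. As far as we know, $[n/2]$ was the best lower bound available for classical groups of large rank, and no upper bound independent of $q$ was known.

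For a single $q$ the exponent $b$ is only defined modulo $f$. Let $b(n)$ be the supremum of the integers $b\geq0$ such that, for some fixed integer $a$, the number $q^a/2^b$ is a degree of $U_n(q)$ for infinitely many $q$. We prove that there is an absolute constant $c$ such that
$$n^2\exp\big(-c(\log n)^{2/3}\big)\ \leq\ b(n)\ <\ 27n^2$$
for all large $n$ (Theorem \ref{thm-growth}). Moreover, every $b$ up to the lower bound occurs for all $q$ (Theorem \ref{thm-exist}). We also show that for $n\geq174$ the group $U_n(q)$ has a degree $q^a2^{[(f-1)/2]}$, which is of the order of $q^{a+1/2}$ (Corollary \ref{coro-half}). Thus, if $q$ is allowed to vary and the degree is written as $q^a/2^b$ with integers $a,b\geq0$, the exponent $b$ is unbounded already in a fixed rank. Our results determine the growth of $b(n)$ up to a factor $n^{o(1)}$. They do not give its exact value.

The upper bound comes from counting solutions of commutator equations over all the fields $\F_{2^f}$ at once. For the lower bound we obtain degrees of $U_n(q)$ from stabilizers of systems of subspaces. The idea of finding complicated groups inside unitriangular groups as stabilizers of characters appears in the work of Marberg \cite{Ma} and of Pak and Soffer \cite{PS}; we need a version in which the rank increases very little. We then construct a stabilizer whose equations contain $n^{2-o(1)}$ independent equations $x^2=x$. The existence of disconnected isometry groups in characteristic 2 is classical (see for example Serre \cite{Se}). To produce so many components we use the triple systems of Ruzsa and Szemer\'edi \cite{RS}. The use of tensor powers and progression-free sets to isolate many independent products in one matrix product is familiar from the work of Coppersmith and Winograd \cite{CW}.

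\section{Triangle systems}

This section collects the combinatorial facts from \cite{Be,RS} that are needed later.

\subsection{}
Let $Z$ be a finite set. We call $\Delta\subset Z^3$ a triangle system if
\begin{equation}\label{eq-tri}
(x,y,z'),\ (x,y',z),\ (x',y,z)\in\Delta\quad\Longrightarrow\quad x=x',\ y=y',\ z=z'.
\end{equation}
Taking two of the three triples to be equal, we see that an element of $\Delta$ is determined by any two of its coordinates. Condition (\ref{eq-tri}) is preserved by permuting the three coordinates and by passing to a subset. If $\Delta_1,\ldots,\Delta_r\subset Z^3$ are triangle systems, then $\Delta_1\times\cdots\times\Delta_r$ is a triangle system in $(Z^r)^3$. We write $(x,y,*)\in\Delta$ if $(x,y,z)\in\Delta$ for some $z$, and similarly for the other positions.

\begin{proposition}[\cite{Be,RS}]\label{prop-RS}
There is a constant $c_0$ such that for every $N\geq3$ there is a triangle system $\Delta\subset\{1,\ldots,N\}^3$ with $|\Delta|\geq N^2\exp(-c_0\sqrt{\log N})$.
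\end{proposition}

Indeed, Behrend's theorem gives a set $S\subset\{1,\ldots,[N/3]\}$ of size $N\exp(-O(\sqrt{\log N}))$ in which $s_1+s_3=2s_2$ forces $s_1=s_2=s_3$. One takes the triples $(x,x+s,x+2s)$ with $1\leq x\leq N/3$ and $s\in S$.

\section{An upper bound for the denominators}

In this section we show that every degree of $U_n(q)$ is close to a power of $q^{1/4}$.

\subsection{}
Let $V$ be a vector space of dimension $2n$ over $\F_q$, with a non-degenerate alternating form in the symplectic case and a non-degenerate quadratic form of Witt index $n$ in the orthogonal case. We realize $U_n(q)$ as the group of isometries of $V$ which are upper unitriangular in a hyperbolic basis $e_1,\ldots,e_n,e_n^*,\ldots,e_1^*$. Its order is $q^D$, where $D=n^2$ or $D=n(n-1)$ respectively.

\begin{proposition}\label{prop-upper}
Every degree of $U_n(q)$ is of the form $q^a/2^b$ with $a,b\in\frac14\bZ$, $a\geq0$ and $0\leq b<27n^2$.
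\end{proposition}

The proof rests on two lemmas. Let $\cE$ be the set of sequences $u(f)=\sum_\alpha m_\alpha\alpha^f$, $f\geq1$, where the sum is finite, $m_\alpha\in\bZ$, and the $\alpha$ are distinct complex numbers such that $|\alpha|$ is an integral power of $\sqrt2$. The coefficients $m_\alpha$ are determined by $u$. We put $\|u\|=\sum|m_\alpha|$ and, if $u\neq0$, $R(u)=\max\{|\alpha| : m_\alpha\neq0\}$. The set $\cE$ is stable under integral linear combinations and under multiplication by $q^{\pm1}=2^{\pm f}$, and $\|q^{\pm1}u\|=\|u\|$. The mean of a sequence $v$ is $\lim_{F\to\infty}\frac1F\sum_{f=1}^Fv(f)$, when this limit exists.

\begin{lemma}\label{lem-mean}
Let $u\in\cE$ be non-zero, with $u(f)\geq0$ for all $f$, and let $R=R(u)$.

$\mathrm{(i)}$ The mean of $u(f)R^{-f}$ exists and lies between $1$ and $\|u\|$.

$\mathrm{(ii)}$ If $u(f)=O(\rho^f)$ with $\rho>0$, then $R\leq\rho$.
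\end{lemma}
\begin{proof}
If $|\alpha|=R$, the mean of $u(f)\alpha^{-f}$ is $m_\alpha$. In particular the mean of $u(f)R^{-f}$ is $m_R\leq\|u\|$. Since $u\geq0$ we have $|m_\alpha|\leq m_R$ whenever $|\alpha|=R$, and one of these $m_\alpha$ is a non-zero integer. This gives (i). If $\rho<R$ in (ii), then $u(f)R^{-f}$ tends to 0, contrary to (i).
\end{proof}

Put $\Theta=21^{12n^2}$. For $j\geq0$ let $\zeta_j(f)=\sum_\chi\chi(1)^{-2j}$, where $\chi$ runs over the irreducible characters of $U_n(2^f)$.

\begin{lemma}\label{lem-zeta}
We have $\zeta_j\in\cE$ and $\|\zeta_j\|\leq\Theta^{j+1}$.
\end{lemma}
\begin{proof}
We use the following facts about an affine scheme $X$ over $\F_2$ defined by $l$ equations of degree at most $d$ in $k$ variables. Its zeta function is rational, and the absolute values of its zeros and poles are integral powers of $\sqrt2$ (\cite[\S3.3]{De}). The total number of zeros and poles, counted with multiplicity, is at most $(4d+9)^{k+l}$ (\cite{Bo}). Thus the sequence $|X(\F_{2^f})|$ lies in $\cE$ and has norm at most $(4d+9)^{k+l}$.

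Let $g=j+1$. Consider upper unitriangular matrices $x_1,y_1,\ldots,x_g,y_g,z_1,\ldots,z_{g-1}$ of size $2n$, put $z_0=z_g=1$, and let $X$ be defined by the conditions that $x_i,y_i$ are isometries and
$$z_{i-1}x_iy_i=z_iy_ix_i\qquad(1\leq i\leq g).$$
With $\nu=n(2n-1)$, there are at most $3g\nu$ variables and at most $g\nu+2g(\nu+2n)$ equations, all of degree at most 3. The sum of these two numbers is at most $12gn^2$. The points of $X(\F_q)$ correspond to the solutions of $[x_1,y_1]\cdots[x_g,y_g]=1$ in $U_n(q)$. By the formula of Frobenius (see \cite[\S2.3]{HR}), their number is $q^{(2g-1)D}\zeta_j(f)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-upper}]
Let $k_0$ be the largest integer with $2^{k_0}\leq\Theta^2$. For an irreducible character $\chi$ of $U_n(q)$ put
$$P_\chi=\prod_{w=0}^{2D}\prod_{k=0}^{k_0}\big(q^w\chi(1)^{-4}-2^k\big)^2\geq0 .$$
If $P_\chi=0$, then $\chi(1)=q^{w/4}/2^{k/4}$ with $k/4\leq6n^2\log_221<27n^2$. It is therefore enough to prove that $P_\chi=0$ for all $f$ and $\chi$. Suppose that this is false.

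Let $u_j(f)=\sum_\chi P_\chi\,\chi(1)^{-2j}$. These sequences are non-negative and non-zero. Since $P_\chi$ is a fixed polynomial in $q$ and $\chi(1)^{-2}$ with integer coefficients, Lemma \ref{lem-zeta} shows that $u_j\in\cE$ and $\|u_j\|\leq A\Theta^j$, with $A$ independent of $j$. Write $R_j=R(u_j)$. From $1\leq\chi(1)^2\leq q^D$ and the Cauchy--Schwarz inequality we get
$$q^{-D}u_j\leq u_{j+1}\leq u_j,\qquad u_{j+1}^2\leq u_ju_{j+2}.$$
By Lemma \ref{lem-mean} (ii), we have $2^{-D}\leq R_{j+1}/R_j\leq1$ and $R_{j+1}^2\leq R_jR_{j+2}$. The ratios $R_{j+1}/R_j$ are thus non-decreasing and take finitely many values. Hence there are integers $j_0\geq0$ and $0\leq w\leq2D$ such that $R_{j+1}/R_j=2^{-w/2}$ for all $j\geq j_0$.

Put $\tau_\chi=q^{w/2}\chi(1)^{-2}$ and $\omega_\chi=P_\chi\,\chi(1)^{-2j_0}R_{j_0}^{-f}\geq0$. For $i\geq0$ we have
$$\sum_\chi\omega_\chi\tau_\chi^i=u_{j_0+i}(f)R_{j_0+i}^{-f}.$$
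By Lemma \ref{lem-mean} (i), this sequence has a mean $\mu_i$, and $1\leq\mu_i\leq A\Theta^{j_0+i}$.

Now $\tau_\chi^2$ is an integral power of 2, because $U_n(q)$ is a 2-group. If $\omega_\chi\neq0$, then $\tau_\chi^2\notin\{1,2,\ldots,2^{k_0}\}$. So either $\tau_\chi\leq2^{-1/2}$ or $\tau_\chi\geq\Theta_1$, where $\Theta_1=2^{(k_0+1)/2}>\Theta$. In both cases $\tau_\chi^i\leq2^{-i/2}+\Theta_1^{-l}\tau_\chi^{i+l}$ for all $i,l\geq0$. Multiplying by $\omega_\chi$, summing over $\chi$ and taking means, we obtain
$$1\leq\mu_i\leq2^{-i/2}\mu_0+\Theta_1^{-l}A\Theta^{j_0+i+l}.$$
Letting $l\to\infty$ gives $1\leq2^{-i/2}\mu_0$ for every $i$, which is absurd.
\end{proof}

\section{Characters attached to systems of subspaces}

In this section we reduce the construction of degrees to a question in linear algebra.

\subsection{}\label{ssec-sys}
Let $W$ be a vector space over $\F_q$ and let $M=W\oplus W^*$. In the orthogonal case we give $M$ the quadratic form $(w,\phi)\mapsto\phi(w)$, and in the symplectic case we give it the polar form of this quadratic form. The isometries of $M$ which stabilize $W$ and $W^*$ form the group $GL(W)$, acting on $W^*$ by the contragredient representation.

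A system $\cS$ of dimension $m$ and length $s$ consists of a vector space $W$ of dimension $m$, a filtration $0\subset W^1\subset W^2\subset W$, and subspaces $\Sigma_1,\ldots,\Sigma_s$ of $M$. Its stabilizer $H(\cS)$ is the group of all $g\in GL(W)$ which preserve the filtration, act trivially on its three quotients, and stabilize every $\Sigma_i$. It is a 2-group.

Given systems $\cS_1,\ldots,\cS_l$ on $W_1,\ldots,W_l$, we define their sum on $W_1\oplus\cdots\oplus W_l$. Its filtration is the sum of the filtrations, and its subspaces are those of the $\cS_i$ together with $W_1,\ldots,W_l$. The stabilizer of the sum is $H(\cS_1)\times\cdots\times H(\cS_l)$.

For a complete flag $\cF$ in a vector space, $U(\cF)$ denotes the group of unipotent linear maps which stabilize $\cF$.

\begin{lemma}\label{lem-flags}
Let $\cS$ be a system of length $s$ and let $d=s+3$. There are complete flags $\cF_1,\ldots,\cF_d$ in $M$ such that $H(\cS)$ is the group of isometries of $M$ lying in $U(\cF_1)\cap\cdots\cap U(\cF_d)$.
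\end{lemma}
\begin{proof}
Let $H=H(\cS)$. It acts trivially on the quotients of the filtration
$$0\subset W^1\subset W^2\subset W\subset W\oplus(W^2)^\perp\subset W\oplus(W^1)^\perp\subset M,$$
where $\perp$ denotes the annihilator in $W^*$. Choose two complete flags which refine this filtration and induce opposite flags on each quotient. The intersection of the two groups $U(\cF)$ consists exactly of the maps which preserve the filtration and act trivially on its quotients.

Next let $\Sigma$ be one of $W^*,\Sigma_1,\ldots,\Sigma_s$. Since $H$ is a 2-group stabilizing $\Sigma$, there is a complete flag $\cF$ passing through $\Sigma$ with $H\subset U(\cF)$. We now have $s+3$ flags, and $H$ lies in all the corresponding groups. Conversely, an isometry lying in all these groups stabilizes $W$ and $W^*$, hence belongs to $GL(W)$, and it satisfies the conditions defining $H$.
\end{proof}

\begin{proposition}\label{prop-embed}
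Let $\cS$ be a system of dimension $m$ and length $s$, and let $n\geq(4s+13)m$. If $\theta$ is an irreducible character of $H(\cS)$, then
$$q^{\gamma}\,\theta(1)/|H(\cS)|$$
is a degree of $U_n(q)$. Here $\gamma=2\binom{2m(s+3)}{2}+D_m$, with $D_m=m^2$ in the symplectic case and $D_m=m(m-1)$ in the orthogonal case.
\end{proposition}
\begin{proof}
Since $U_{n-1}(q)$ is a quotient of $U_n(q)$, we may assume that $n=(4s+13)m=(4d+1)m$, where $d=s+3$. Let $H=H(\cS)$ and let $\cF_1,\ldots,\cF_d$ be as in Lemma \ref{lem-flags}.

Let $E=M_1\oplus\cdots\oplus M_d$ be a direct sum of $d$ copies of $M$. Let $\cF$ be the complete flag in $E$ which passes through $M_1,\ M_1\oplus M_2,\ldots$ and induces $\cF_i$ on the quotient $M_i$. Let $\cF'$ be defined in the same way from $M_d,\ M_d\oplus M_{d-1},\ldots$. A map which stabilizes both flags stabilizes each $M_i$. Hence
\begin{equation}\label{eq-diag}
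U(\cF)\cap U(\cF')=U(\cF_1)\times\cdots\times U(\cF_d).
\end{equation}

Let $E'$ be a second copy of $E$, carrying the flag $\cF'$. The space
$$V=E'\oplus E\oplus M\oplus E^*\oplus E'^*,$$
with its natural form, has dimension $2n$. Choose a hyperbolic basis of $V$ which begins with a basis of $E'$ adapted to $\cF'$, followed by a basis of $E$ adapted to $\cF$, followed by a basis of $W$ in which $H$ is upper unitriangular. Then
$$U_n(q)=R\rtimes L,\qquad L=U(\cF')\times U(\cF)\times U_m(q).$$
Here $R$ is the unipotent radical of the stabilizer of $E'\subset E'\oplus E$, the last factor of $L$ acts on $M$ and contains $H$, and $|L|=q^\gamma$.

Taking the two blocks next to the diagonal gives a surjective homomorphism
$$R\to\Hom(E,E')\oplus\Hom(M,E),\qquad x\mapsto(A,B).$$
Conjugation by $(h',h,g)\in L$ sends $(A,B)$ to $(h'Ah^{-1},hBg^{-1})$. Let $\iota:E'\to E$ be the identity map, let $\sigma:E\to M$ be the sum of the $d$ components, and let $\psi$ be a non-trivial additive character of $\F_q$. Define a linear character of $R$ by
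$$\lambda(x)=\psi\big(\tr(A\iota)+\tr(B\sigma)\big).$$
The element $(h',h,g)$ fixes $\lambda$ if and only if $\iota h'=h\iota$ and $\sigma h=g\sigma$. By (\ref{eq-diag}), the first condition says that $h'=h=(h_1,\ldots,h_d)$ with $h_i\in U(\cF_i)$. The second then says that $h_i=g$ for all $i$. So the stabilizer $L_\lambda$ is isomorphic to $U_m(q)\cap\bigcap_iU(\cF_i)=H$.

The inertia group of $\lambda$ is $R\rtimes L_\lambda$, and $xl\mapsto\lambda(x)\theta(l)$ is an irreducible character of this group lying over $\lambda$. By the Clifford correspondence \cite[Theorem 6.11]{I1}, it induces to an irreducible character of $U_n(q)$. The degree of the induced character is $|L:L_\lambda|\,\theta(1)$.
\end{proof}

\section{Two families of systems}

We now construct the systems to which Proposition \ref{prop-embed} will be applied.

\subsection{}
Let $T$ be a vector space over $\F_q$ with a fixed basis, and let $u\cdot v$ be the corresponding dot product. We filter $T^3=T\oplus T\oplus T$ by $T\oplus0\oplus0\subset T\oplus T\oplus0$. A map which preserves this filtration and is trivial on its quotients is given by three matrices. We write $g=(X,X',Y)$ if
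$$g(u_1,u_2,u_3)=(u_1+Xu_2+Yu_3,\ u_2+X'u_3,\ u_3).$$
We identify the dual of $T^3$ with $T^3$ by the pairing $u_1\cdot v_3+u_2\cdot v_2+u_3\cdot v_1$. In a direct sum of three copies of $T^3$, define
$$\Sigma^\dagger=\big\{\big((u_1,u_2,u_3),\ (v,u_3,0),\ (u_1+v,u_2,u_3)\big) : u_1,u_2,u_3,v\in T\big\}.$$

\begin{lemma}\label{lem-twist}
$\mathrm{(i)}$ The contragredient of $(X,X',Y)$ is $(X'^{\T},X^{\T},(Y+XX')^{\T})$.

$\mathrm{(ii)}$ Let $g_i=(X_i,X_i',Y_i)$, $i=1,2,3$. Then $g_1\oplus g_2\oplus g_3$ stabilizes $\Sigma^\dagger$ if and only if $X_3=X_1$, $X_3'=X_1'$ and $Y_3=Y_1+X_2$.
\end{lemma}
\begin{proof}
In characteristic 2 the inverse of $(X,X',Y)$ is $(X,X',Y+XX')$, and taking the adjoint for our pairing gives (i). The image of the displayed element of $\Sigma^\dagger$ lies in $\Sigma^\dagger$ if and only if
$$X_3'u_3=X_1'u_3\quad\text{and}\quad X_3u_2+Y_3u_3=X_1u_2+Y_1u_3+X_2u_3.$$
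This gives (ii).
\end{proof}

\begin{proposition}\label{prop-half}
There is a system of dimension $6$ and length $4$ whose stabilizer has order $q^3$ and has an irreducible character of degree $2^{[(f-1)/2]}$.
\end{proposition}
\begin{proof}
Take $T=\F_q$ and $W=W_0\oplus W_1$, where $W_0=W_1=T^3$. The four subspaces are $W_0$, $W_1$, the subspace $\Sigma^\dagger$ of $W_0\oplus W_1\oplus W_0^*$, and
$$\big\{\big((u_1,u_2,u_3),(v,u_2,u_3)\big)\big\}\subset W_0\oplus W_1.$$
The first two force an element of the stabilizer to be of the form $g_0\oplus g_1$, with $g_i=(X_i,X_i',Y_i)$. By Lemma \ref{lem-twist}, the third gives $X_0'=X_0$ and $X_1=X_0X_0'$. The fourth gives $X_1'=X_0'$. So the stabilizer consists of the elements
$$(x,x,y_0)\oplus(x^2,x,y_1),\qquad x,y_0,y_1\in\F_q.$$

It maps onto the group $\Gamma$ of all $(x^2,x,y_1)$. This is a central extension of the additive group of $\F_q$ by the subgroup of all $(0,0,y_1)$, with commutator map $(x,\tilde x)\mapsto x^2\tilde x+x\tilde x^2$. (It is a fake Heisenberg group in the sense of \cite{BD}.) Let $\Tr$ be the trace from $\F_q$ to $\F_2$. The irreducible characters of $\Gamma$ lying over $y_1\mapsto(-1)^{\Tr(y_1)}$ have degree $(q/|K|)^{1/2}$, where $K$ is the radical of the alternating form
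$$\Tr(x^2\tilde x+x\tilde x^2)=\Tr\big((x^4+x)\tilde x^2\big).$$
We have $K=\{x\in\F_q : x^4=x\}$, which has order 2 for odd $f$ and order 4 for even $f$.
\end{proof}

\subsection{}
In this subsection $Z$ is a set with $N$ elements, $r\geq1$, and $\Delta_1,\ldots,\Delta_r\subset Z^3$ are triangle systems. Let $\Delta=\Delta_1\times\cdots\times\Delta_r\subset(Z^r)^3$.

\begin{proposition}\label{prop-main}
There are integers $m\leq9rN^r$, $s\leq12r^2N^2$ and $\kappa\geq0$ with the following property. For every $q$ there is a system of dimension $m$ and length $s$ over $\F_q$ whose stabilizer has order $2^{|\Delta|}q^\kappa$.
\end{proposition}

We need some notation and a lemma. Let $T$ be the space of functions $Z^r\to\F_q$, so that matrices have rows and columns indexed by $Z^r$. Fix $1\leq i\leq r$. For $u\in T$ and $\xi\in Z$, let $u|_\xi$ be the restriction of $u$ to the indices whose $i$-th coordinate is $\xi$. It is a function on $Z^{r-1}$, and we write $\bar T$ for the space of such functions. The submatrices $X|_{\xi\eta}$ of a matrix $X$ are defined in the same way.

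For a triangle system $\Lambda\subset Z^3$ and $\eta,\zeta\in Z$, define subspaces of $T^3$ by
\begin{align*}
P_\eta&=\{u : u_3=0,\ \ u_2|_{\eta'}=0\text{ for }\eta'\neq\eta,\ \ u_1|_\xi=0\text{ unless }(\xi,\eta,*)\in\Lambda\},\\
Q_\zeta&=\{u : u_3|_{\zeta'}=0\text{ for }\zeta'\neq\zeta,\ \ u_2|_{\eta'}=0\text{ unless }(*,\eta',\zeta)\in\Lambda\}.
\end{align*}
We call these $2N$ subspaces the support spaces of $(i,\Lambda)$. For $\epsilon=(\xi,\eta,\zeta)\in\Lambda$ we have a surjective map
$$p_\epsilon:Q_\zeta\to\bar T^3,\qquad(u_1,u_2,u_3)\mapsto(u_1|_\xi,u_2|_\eta,u_3|_\zeta).$$
For $g=(X,X',Y)$ we put $g[\epsilon]=(X|_{\xi\eta},X'|_{\eta\zeta},Y|_{\xi\zeta})$, which acts on $\bar T^3$.

\begin{lemma}\label{lem-slice}
$\mathrm{(i)}$ The map $g=(X,X',Y)$ stabilizes the support spaces of $(i,\Lambda)$ if and only if $X|_{\xi\eta}=0$ unless $(\xi,\eta,*)\in\Lambda$, and $X'|_{\eta\zeta}=0$ unless $(*,\eta,\zeta)\in\Lambda$.

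$\mathrm{(ii)}$ If these conditions hold and $\epsilon=(\xi,\eta,\zeta)\in\Lambda$, then $p_\epsilon g=g[\epsilon]p_\epsilon$ on $Q_\zeta$.
\end{lemma}
\begin{proof}
The spaces $P_\eta$ give the condition on $X$, and the spaces $Q_\zeta$ give the condition on $X'$. This proves (i). Let $u\in Q_\zeta$. Since $u_3|_{\zeta'}=0$ for $\zeta'\neq\zeta$, we have $(X'u_3)|_\eta=X'|_{\eta\zeta}\,u_3|_\zeta$ and $(Yu_3)|_\xi=Y|_{\xi\zeta}\,u_3|_\zeta$. It remains to consider
$$(Xu_2)|_\xi=\sum_{\eta'\in Z}X|_{\xi\eta'}\,u_2|_{\eta'}.$$
A term can be non-zero only if $(\xi,\eta',*)\in\Lambda$ and $(*,\eta',\zeta)\in\Lambda$. As $(\xi,\eta,\zeta)\in\Lambda$, condition (\ref{eq-tri}) then gives $\eta'=\eta$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
For $-r\leq j\leq r$ and $1\leq i\leq r$, define a map $\epsilon\mapsto\epsilon^j$ on $\Delta_i$ by
$$(\xi,\eta,\zeta)^j=\begin{cases}(\zeta,\eta,\xi)&\text{if }j\geq i,\\(\xi,\zeta,\eta)&\text{if }j\leq-i,\\(\xi,\eta,\zeta)&\text{if }|j|<i.\end{cases}$$
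Its image is a triangle system $\Delta_i^j$. Applying these maps in all $r$ factors, we obtain for $e\in\Delta$ a triple $e^j=(x_e^j,y_e^j,z_e^j)\in(Z^r)^3$. If $e=(x_e,y_e,z_e)$, then
\begin{equation}\label{eq-ends}
e^0=(x_e,y_e,z_e),\qquad e^r=(z_e,y_e,x_e),\qquad e^{-r}=(x_e,z_e,y_e).
\end{equation}
Let $E_{x,y}$ be the matrix units. For a function $\alpha:\Delta\to\F_q$ put
$$X_j(\alpha)=\sum_{e\in\Delta}\alpha_eE_{x_e^j,y_e^j},\qquad X_j'(\alpha)=\sum_{e\in\Delta}\alpha_eE_{y_e^j,z_e^j}.$$
In each sum, different $e$ give different matrix units.

Let $W=\bigoplus_{j=-r}^rW_j$, where each $W_j$ is a copy of the filtered space $T^3$. Thus $m=3(2r+1)N^r\leq9rN^r$. We introduce the subspaces in three steps and compute the stabilizer in a fourth.

Step 1: supports. We take the subspaces $W_j$ and, inside each $W_j$, the support spaces of $(i,\Delta_i^j)$ for $1\leq i\leq r$. By Lemma \ref{lem-slice} (i), the stabilizer of these subspaces consists of the maps $\bigoplus_jg_j$ with
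$$g_j=\big(X_j(\alpha^j),X_j'(\beta^j),Y_j\big),$$
where the functions $\alpha^j,\beta^j$ on $\Delta$ and the matrices $Y_j$ are arbitrary.

Step 2: links. Let $j\neq0$, let $i=|j|$, and let $k$ be the neighbour of $j$ which is closer to 0. The triples $e^j$ and $e^k$ differ only in their $i$-th factors. For each $\epsilon\in\Delta_i$ we take the subspace
$$\{(u,u') : p_{\epsilon^j}(u)=p_{\epsilon^k}(u')\}\subset W_j\oplus W_k.$$
Here the two maps are formed for $(i,\Delta_i^j)$ and $(i,\Delta_i^k)$ respectively, and $u,u'$ run over their domains. Both maps are surjective. So by Lemma \ref{lem-slice} (ii), this subspace is stable if and only if $g_j[\epsilon^j]=g_k[\epsilon^k]$.

In the first two components, this equation says that $\alpha_e^j=\alpha_e^k$ and $\beta_e^j=\beta_e^k$ for all $e$ whose $i$-th factor is $\epsilon$. Hence all the $\alpha^j$ are equal to one function $\alpha$, and all the $\beta^j$ to one function $\beta$. The third components give, for $1\leq i\leq r$ and $(\xi,\eta,\zeta)\in\Delta_i$, the equations
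\begin{equation}\label{eq-links}
Y_i|_{\zeta\xi}=Y_{i-1}|_{\xi\zeta},\qquad Y_{-i}|_{\xi\eta}=Y_{-i+1}|_{\xi\zeta},
\end{equation}
where the submatrices are taken with respect to the $i$-th coordinate.

Step 3: duality. The last subspace is $\Sigma^\dagger\subset W_0\oplus W_{-r}\oplus W_r^*$. By (\ref{eq-ends}) we have $X_r(\alpha)^{\T}=X_0'(\alpha)$ and $X_r'(\beta)^{\T}=X_0(\beta)$. Lemma \ref{lem-twist} now shows that $\Sigma^\dagger$ is stable if and only if $\alpha=\beta$ and
\begin{equation}\label{eq-close}
Y_r^{\T}+Y_0=C(\alpha),\qquad\text{where }C(\alpha)=X_0(\alpha)X_0'(\alpha)+X_{-r}(\alpha).
\end{equation}
By (\ref{eq-tri}) for $\Delta$, the entry of $X_0(\alpha)X_0'(\alpha)$ at $(x_e,z_e)$ is $\alpha_e^2$. By (\ref{eq-ends}), the entry of $X_{-r}(\alpha)$ at this position is $\alpha_e$. Thus
\begin{equation}\label{eq-AS}
C(\alpha)(x_e,z_e)=\alpha_e^2+\alpha_e\qquad(e\in\Delta).
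\end{equation}
The total number of subspaces is
$$s=(2r+1)+2rN(2r+1)+2\sum_i|\Delta_i|+1\leq12r^2N^2 .$$

Step 4: counting. The stabilizer is in bijection with the set of solutions $(\alpha,(Y_j))$ of (\ref{eq-links}) and (\ref{eq-close}). We claim that for a given $\alpha$ a solution exists if and only if $\alpha_e\in\F_2$ for all $e$.

For $0\leq j\leq r$ and $x,z\in Z^r$, let $Y_j^\flat(x,z)$ be the entry of $Y_j$ at the position obtained from $(x,z)$ by interchanging the coordinates $x_i$ and $z_i$ for all $i\leq j$. Then $Y_0^\flat=Y_0$ and $Y_r^\flat=Y_r^{\T}$. The first family of equations in (\ref{eq-links}) reads
$$Y_i^\flat(x,z)=Y_{i-1}^\flat(x,z)\qquad\text{whenever }(x_i,*,z_i)\in\Delta_i.$$
If $(x,z)=(x_e,z_e)$, this applies for every $i$. So (\ref{eq-close}) and (\ref{eq-AS}) force $\alpha_e^2=\alpha_e$.

Conversely, assume that $\alpha_e^2=\alpha_e$ for all $e$. Put $Y_j=0$ for $j\leq0$. At a position $(x_e,z_e)$, put $Y_j^\flat=0$ for all $j\geq0$. At any other position $(x,z)$, choose $i$ such that $(x_i,*,z_i)\in\Delta_i$ fails, and put $Y_j^\flat(x,z)=0$ for $0\leq j<i$ and $Y_j^\flat(x,z)=C(\alpha)(x,z)$ for $j\geq i$. All the equations hold, and the claim is proved.

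For each of the $2^{|\Delta|}$ admissible functions $\alpha$, the solutions $(Y_j)$ form a coset of the solution space of the homogeneous equations. These are linear equations with coefficients in $\F_2$ which do not depend on $q$. So their solution space has a dimension $\kappa$ which is independent of $q$.
\end{proof}

\section{The size of the denominators}

We can now prove the results stated in the introduction.

\begin{theorem}\label{thm-exist}
There is an absolute constant $c$ such that the following holds for all sufficiently large $n$. For every integer $b$ with
$$0\leq b\leq n^2\exp\big(-c(\log n)^{2/3}\big)$$
there are integers $a,a'$, independent of $q$, such that
$$q^a/2^b\qquad\text{and}\qquad q^{a'}\,2^{[(f-1)/2]}/2^b$$
are degrees of $U_n(q)$ for every $q=2^f$.
\end{theorem}
\begin{proof}
Put
$$r=\big\lceil(\log n)^{1/3}\big\rceil,\qquad N=\Big[\big(n/(2^{11}r^5)\big)^{1/(r+2)}\Big].$$
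Then $N\to\infty$ with $n$, and $2^{11}r^5N^{r+2}\leq n$. Let $\Lambda$ be a triangle system on $N$ points as in Proposition \ref{prop-RS}, and let $\delta=|\Lambda|$. We have $\log N\leq(\log n)^{2/3}$ and $r\log N=\log n-O((\log n)^{2/3})$. Hence
$$\log\delta^r\geq2r\log N-c_0r\sqrt{\log N}=2\log n-O\big((\log n)^{2/3}\big).$$
It is therefore enough to treat the integers $0\leq b<\delta^r$.

Write $b=\sum_{l=0}^{r-1}b_l\delta^l$ with $0\leq b_l<\delta$. For each $l$ with $b_l\neq0$, apply Proposition \ref{prop-main} with $l+1$ factors, of which $l$ are equal to $\Lambda$ and one is a subset of $\Lambda$ of size $b_l$. Let $\cS$ be the sum of the resulting systems and of the system of Proposition \ref{prop-half}. Its dimension $m$ and length $s$ do not depend on $q$, and
$$m\leq9r^2N^r+6\leq15r^2N^r,\qquad s\leq r(12r^2N^2+1)+5\leq18r^3N^2.$$
Thus $(4s+13)m\leq85\cdot15\,r^5N^{r+2}\leq n$.

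The group $H(\cS)$ has order $2^bq^\kappa$, with $\kappa$ independent of $q$. Besides the trivial character, it has an irreducible character of degree $2^{[(f-1)/2]}$. Applying Proposition \ref{prop-embed} to these two characters gives the theorem, with $a=a'=\gamma-\kappa$.
\end{proof}

\begin{theorem}\label{thm-growth}
We have $b(n)<27n^2$ for all $n$. There is an absolute constant $c$ such that $b(n)\geq n^2\exp(-c(\log n)^{2/3})$ for all sufficiently large $n$. In particular $b(n)=n^{2-o(1)}$.
\end{theorem}
\begin{proof}
The lower bound follows from Theorem \ref{thm-exist}, after increasing $c$ to allow for rounding. Let $a$ and $b\geq0$ be integers such that $q^a/2^b$ is a degree for infinitely many $q$, and choose such a $q$ with $f>4b+108n^2$. By Proposition \ref{prop-upper} we have $q^a/2^b=q^{a_1}/2^{b_1}$, where $a_1,b_1\in\frac14\bZ$ and $0\leq b_1<27n^2$. Then $f(4a-4a_1)=4b-4b_1$, and the right hand side has absolute value less than $f$. Hence $a=a_1$ and $b=b_1<27n^2$.
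\end{proof}

\begin{corollary}\label{coro-half}
Let $n\geq174$. There is an integer $a$ such that $q^a2^{[(f-1)/2]}$ is a degree of $U_n(q)$ for every $q=2^f$. If $f\geq3$ and this degree is written as $q^{a_1}/2^b$ with integers $a_1$ and $b\geq0$, then $b>f/2$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop-embed} to the system of Proposition \ref{prop-half}, for which $(4s+13)m=29\cdot6=174$. For $f\geq3$ we have $0<[(f-1)/2]<f/2$, and $b\equiv-[(f-1)/2]$ modulo $f$. This gives the second assertion.
\end{proof}

\section{Complements}

We end with a numerical example and some remarks on what remains open.

\subsection{Example}
For the system of Proposition \ref{prop-half} we have $m=6$ and $s=4$. In the symplectic case $\gamma=2\binom{84}{2}+36=7008$, and the stabilizer has order $q^3$. So a Sylow 2-subgroup of $Sp_{348}(q)$ has an irreducible character of degree
$$\tfrac12\,q^{7005}\sqrt q\quad\text{if $f$ is even},\qquad q^{7005}\sqrt{q/2}\quad\text{if $f$ is odd}.$$
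We have made no attempt to minimize the rank.

\subsection{}
The systems of Section 5 can be written down over any field. In odd characteristic the contragredient of $(X,X',Y)$ is $(-X'^{\T},-X^{\T},(XX'-Y)^{\T})$. The left hand side of (\ref{eq-close}) is then still $Y_r^{\T}+Y_0$, and at the position $(x_e,z_e)$ it equals $2Y_0(x_e,z_e)$. The equation can thus be solved for this entry, and it imposes no condition on $\alpha_e$. This agrees with the fact that no denominators occur in odd characteristic.

\subsection{}
We do not know whether $b(n)$ has order exactly $n^2$, and we have not determined which exponents $a$ occur together with a given $b$. By Corollary \ref{coro-half}, the group $\frac14\bZ$ in Proposition \ref{prop-upper} cannot be replaced by $\bZ$. Our argument does not decide whether it can be replaced by $\frac12\bZ$.

\end{document}
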